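\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ov}{\overline}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{A short proof of genus growth for small multisections of abelian schemes}
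\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji, Song and Xie proved that, in a non-isotrivial abelian scheme over a curve, the genus of a generic sequence of small multisections grows at least linearly in the degree. We give a short proof that uses no equidistribution theorem, no Betti foliation and no Berkovich space.

We show that the number of points of bad reduction on such a multisection is negligible compared with its degree. The theorem then follows from the Schwarz lemma. Only the geometric height is required to be small.

The proof rests on one dimension count on the N\'eron model, which is the same for all types of bad reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic open problem on abelian varieties is to bound their rational torsion independently of the variety.

\begin{conjecture}\label{conj:ubc}
If $A$ is an abelian variety over a number field $K$, then $\#A(K)_{\mathrm{tors}}$ is bounded in terms of $\dim A$ and $[K:\Q]$ alone.
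\end{conjecture}

For elliptic curves this is a theorem of Mazur \cite{Maz77} when $K=\Q$ and of Merel \cite{Mer96} in general. In higher dimension, Cadoret and Tamagawa \cite{CT12,CT13} used Galois representations to bound the $\ell$-primary torsion in the fibers of an abelian scheme over a curve. A main step is to show that the curves parametrizing torsion points have large genus.

Ji, Song and Xie \cite{JSX26} recovered these results from one theorem on the genus of multisections of small height. They proved it with the Betti foliation, a length--area estimate near the bad fibers, and the equidistribution theorem of Chen--Moriwaki \cite{CM24}. In this article we give a simpler proof of their theorem.

\subsection{Main Results}

An abelian scheme over a curve is \emph{isotrivial} if it becomes a constant family after an extension of constants and a finite base change. The other terms are recalled in Sections~\ref{sec:notation} and~\ref{sec:height}.

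\begin{theorem}[{\cite[Theorem 1.4]{JSX26}}]\label{thm:main}
Let $\mathcal A\to B$ be an abelian scheme over a smooth geometrically connected curve over a finitely generated extension $k$ of $\Q$. Write $K=k(B)$ and $A=\mathcal A_K$. Let $(x_n)_{n\ge1}$ be a generic sequence in $A(\ov K)$ that is small for the Moriwaki height, and let $C_n$ be the closure of $x_n$ in $\mathcal A$. If
\[
\liminf_{n\to\infty}\frac{g(C_n)}{\deg(x_n)}=0,
\]
then $\mathcal A\to B$ is isotrivial.
\end{theorem}

We deduce this from a statement over complex function fields. Let $X$ be a smooth projective connected curve over $\C$, and let $A$ be an abelian variety over $K=\C(X)$. For $x\in A(\ov K)$, let $C_x$ be the smooth projective curve with function field $K(x)$. Let $b(x)$ be the number of points of $C_x$ at which $A_{K(x)}$ has bad reduction.

\begin{theorem}\label{thm:bad}
Let $A$ be an abelian variety over $K=\C(X)$, and let $(x_n)_{n\ge1}$ be a generic sequence in $A(\ov K)$ whose geometric N\'eron--Tate heights tend to $0$. Then
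\[
\lim_{n\to\infty}\frac{b(x_n)}{\deg(x_n)}=0 .
\]
\end{theorem}

\begin{corollary}\label{cor:genus}
If moreover $A$ is not isotrivial, then $\liminf\limits_{n\to\infty}g(C_{x_n})/\deg(x_n)>0$.
\end{corollary}

The Moriwaki height dominates the geometric height, so Corollary~\ref{cor:genus} contains Theorem~\ref{thm:main}. The applications of Theorem~\ref{thm:main} to $\ell$-primary torsion are given in \cite[Section 4 and Appendix A]{JSX26}, and we do not repeat them.

Several earlier works are close to this one. The plan of bounding the genus through ramification over the bad places comes from \cite{CT12,JSX26}. The tension between small height and bounded ramification at a bad place is well known; see Gubler \cite{Gub07} for totally degenerate abelian varieties and Pottmeyer \cite{Pot12} for elliptic curves over number fields.

Hindry and Silverman \cite{HS88} played the N\'eron model against an inequality of Szpiro--Arakelov type. Looper and Yap \cite{LY26} extended that strategy to all dimensions, and Gao and Gu \cite{GG26} gave a second proof of their results. These two papers prove the geometric torsion conjecture and the Lang--Silverman conjecture over function fields of characteristic zero. Their bounds are uniform in $A$, and ours are not. At a bad place, the first paper uses equidistribution of Fekete type on Berkovich spaces. The second uses small sections for a metric perturbed by a function on the skeleton. Both need a separate argument for potentially good reduction. A dynamical analogue of Theorem~\ref{thm:main}, again based on equidistribution, is due to Ji and Xie \cite{JX26}.

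Constructing an auxiliary section after pulling a model back by $[m]$, and evaluating it at small points, is the classical mechanism behind the equidistribution theorems \cite{SUZ97,Yua08,Gub08,Fab09}. What we add is a direct construction of the one section that is needed. It uses torsion translates of the N\'eron model and linear algebra, and it does not distinguish between reduction types.

\subsection{Ideas of proofs}

Let $g=\dim A$, and let $\cG$ be the identity component of the N\'eron model at a bad place. The proof has three steps.

\medskip
\noindent\textbf{Step 1.} The special fiber $G$ of $\cG$ is not proper, so it has at most $M^{2g-1}$ points killed by $M$. Hence the valuation of $K(A)$ defined by $G$ has at least $M$ distinct translates under $A[M]$.

\medskip
\noindent\textbf{Step 2.} We consider sections of a line bundle pulled back by $[m]$, where $M\mid m$. The $M$ translates play symmetric roles, and weak approximation separates them. So vanishing along one of them costs only about $1/M$ of the conditions needed to vanish along the whole fiber. This gives a section vanishing to high order along $G$. Evaluating it shows that, in the limit, a proportion at most $(g+2)/M$ of the conjugates of $x_n$ extend to points of $\cG$. Theorem~\ref{thm:bad} follows.

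\medskip
\noindent\textbf{Step 3.} If $A$ is not isotrivial, the Schwarz lemma gives $2g(C_x)-2+b(x)\ge c\deg(x)$ for some $c>0$. Since $b(x_n)$ is negligible, the genus must be large.

\subsection{Notations and Terminology}\label{sec:notation}

For $x\in A(\ov K)$ we write $\deg(x)=[K(x):K]$, and $O_K(x)$ is the Galois orbit of $x$. As in \cite{JSX26}, the genus of a curve is the sum of the genera of the geometric components of its smooth projective model.

A sequence in $A(\ov K)$ is \emph{generic} if each proper closed subset of $A$ contains only finitely many of its terms. It is \emph{small} for a N\'eron--Tate height if the heights of its terms tend to $0$. Both properties persist when we enlarge $K$ by a finite extension, replace each term by a conjugate, or multiply all terms by a fixed nonzero integer.

Unless a field $k$ is mentioned, $K=\C(X)$ as above, $A$ has dimension $g\ge1$, and ``small'' refers to the geometric height. For $\tau\in A(K)$, we denote by $\tau^*$ the automorphism of $K(A)$ induced by translation by $\tau$.

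\section{Preliminaries}

\subsection{The moduli space of abelian varieties}\label{sec:moduli}

Given an abelian scheme over a smooth curve in characteristic zero, choose a polarization and a finite \'etale cover carrying a level-$3$ structure. The corresponding moduli space is fine, and the family is isotrivial exactly when the moduli map is constant. Thus isotriviality is unaffected by extension of constants. Over $\C$ it means that the period map is constant.

The following weak form of the Arakelov inequality \cite{Fal83} is classical.

\begin{proposition}\label{prop:schwarz}
If $A$ is not isotrivial, there is $c>0$ such that
\[
2g(C_x)-2+b(x)\ge c\deg(x)\qquad\text{for all }x\in A(\ov K).
\]
\end{proposition}

\begin{proof}
Let $X^\circ\subset X$ and $C^\circ\subset C_x$ be the loci of good reduction. Fix a polarization of $A$, so that $A$ extends to polarized abelian schemes over $X^\circ$ and $C^\circ$. Give the Siegel space $\mathfrak H_g$ an invariant K\"ahler metric of holomorphic sectional curvature at most $-1$. The multivalued period maps pull its K\"ahler form back to single-valued forms $\omega_X\ge0$ on $X^\circ$ and $\omega_C\geq 0$ on $C^\circ$. Above $X^\circ$, the form $\omega_C$ is the pullback of $\omega_X$.

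The period map is not constant, so $\int_{X^\circ}\omega_X>0$. Since $\mathfrak H_g$ is biholomorphic to a bounded domain, Liouville's theorem also shows that $C^\circ$ is covered by the disk. By the Ahlfors--Schwarz lemma \cite[Chapter 2]{Kob98}, $\omega_C$ is at most the area form of the complete metric of curvature $-1$ on $C^\circ$. The Gauss--Bonnet formula gives
\[
\deg(x)\int_{X^\circ}\omega_X=\int_{C^\circ}\omega_C\le2\pi\bigl(2g(C_x)-2+b(x)\bigr).\qedhere
\]
\end{proof}

\subsection{The N\'eron model}\label{sec:neron}

Let $v\in X$, let $\cO=\cO_{X,v}$, and let $t$ be a uniformizer. We use the following standard facts \cite[Sections 1.3, 6.4, 7.2 and 7.4]{BLR90}. The N\'eron model $\mathcal N$ of $A$ over $\cO$ is a smooth quasi-projective group scheme. Its formation commutes with completion, and $\mathcal N(\widehat\cO)=A(K_v)$. The reduction at $v$ is good if and only if the identity component of the special fiber is proper.

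\begin{definition}
A \emph{degenerate model} of $A$ at $v$ is a smooth quasi-projective group scheme $\cG$ over $\cO$, with generic fiber $A$, whose special fiber $G$ is connected and not proper.
\end{definition}

At a bad place, the identity component of $\mathcal N$ is a degenerate model. A degenerate model stays one after any finite extension of $K$, ramified or not.

Such a $\cG$ is regular, and $G=\operatorname{div}(t)$ is a prime divisor on it. Let $\nu$ be the valuation of $K(A)$ given by the order of vanishing along $G$. It extends $\ord_v$.

\begin{lemma}\label{lem:translates}
Let $\cG$ be a degenerate model, and let $M\geq 1$ be an integer with $A[M]\subset A(K)$. There are $\tau_1,\dots,\tau_M\in A[M]$ and $u_1,\dots,u_M\in K(A)^\times$ such that the valuations $\nu_i=\nu\circ\tau_i^*$ satisfy
\[
\nu_i(u_i)=0,\qquad \nu_j(u_i)\ge1\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
Suppose that $\tau\in A[M]$ fixes $\nu$. Then $\tau^*$ preserves the local ring of $\cG$ at the generic point of $G$. So translation by $\tau$ extends to a morphism $W\to\cG$ on an open neighborhood $W$ of that point. By smoothness there is a point $a\in W(\widehat\cO)$. Both $a$ and $a+\tau$ lie in the group $\cG(\widehat\cO)$, and therefore $\tau\in\cG(\widehat\cO)\cap A(K)=\cG(\cO)$.

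Since $\cG[M]$ is \'etale and separated over $\cO$, reduction embeds the stabilizer of $\nu$ in $G[M]$. By Chevalley's theorem, $G$ is an extension of an abelian variety of dimension $\alpha<g$ by a group $\mathbb G_m^{\rho}\times\mathbb G_a^{g-\alpha-\rho}$. Hence $\#G[M]\le M^{2\alpha+\rho}\le M^{2g-1}$.

As $\#A[M]=M^{2g}$, the orbit of $\nu$ contains $M$ distinct valuations $\nu_1,\dots,\nu_M$. They all take the value $1$ at $t$, so they are pairwise inequivalent. Weak approximation provides the $u_i$.
\end{proof}

\subsection{The N\'eron--Tate height}\label{sec:height}

Fix a symmetric ample line bundle $L$ on $A$. The \emph{geometric N\'eron--Tate height} $\hh$ is the one attached to $L$ and to the places of $K$ that are trivial on the constants. It satisfies $\hh(mx)=m^2\hh(x)$ and is unchanged by extension of constants.

If $\cX\to X$ is a projective model of $A$ and $H$ is a Cartier divisor on $\cX$, put
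\[
h_H(x)=\frac{\deg(\ov x^*H)}{\deg(x)},
\]
where $\ov x\colon C_x\to\cX$ extends $x$. This is a Weil height for $H|_A$. Since $L$ is ample, $h_H\le c\,\hh+c'$ for some constants $c,c'>0$.

\subsubsection*{The Moriwaki height}

Now let $K=k(B)$ with $k$ finitely generated over $\Q$. A big and nef polarization $\ov H$ of $K$ defines a N\'eron--Tate height $\hh^{\ov H}_L$. The heights attached to two such polarizations are bounded by constant multiples of each other; see \cite[Section 3]{Mor00} and \cite[Section 5.3]{YZ26}. Smallness in Theorem~\ref{thm:main} refers to any of them.

The next comparison is standard (compare \cite[Section 2.3]{JSX26}). It serves only to translate the hypothesis of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:heights}
There is $a>0$ such that $a\,\hh\le\hh_L^{\ov H}$ on $A(\ov K)$.
\end{lemma}

\begin{proof}
We are free to choose $\ov H$ and to assume that $L$ is very ample. Let $r$ be the transcendence degree of $k$. Let $\mathcal B\to\mathcal V$ be a morphism of normal projective arithmetic varieties with function fields $K\supset k$. Embed $A$ in a projective space by $L$, and let $\mathscr A$ be its closure in the projective space over $\mathcal B$. The Fubini--Study metric gives a nef hermitian line bundle $\ov{\mathcal L}$ on $\mathscr A$ extending $L$.

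Take $\ov H=\ov H_0+\ov H_1+\ov H_2$ on $\mathcal B$. Here $\ov H_0$ comes from $\Spec\mathbb Z$ and has degree $1$, $\ov H_1$ comes from an arithmetically ample bundle on $\mathcal V$, and $\ov H_2$ is arithmetically ample. Let $a>0$ be the degree of $\mathcal V_\Q$ with respect to $H_1$, and let $\Delta_x\subset\mathscr A$ be the closure of $x$. Intersection numbers of nef hermitian line bundles are nonnegative, so
\[
\ov{\mathcal L}\cdot\ov H^{\,r+1}\cdot\Delta_x
\ \ge\ \ov{\mathcal L}\cdot\ov H_0\cdot\ov H_1^{\,r}\cdot\Delta_x
\ =\ \mathcal L\cdot H_1^{\,r}\cdot(\Delta_x)_\Q
\ =\ a\deg\bigl(\mathcal L|_{(\Delta_x)_k}\bigr).
\]
After division by $\deg(x)$, the left side is a Moriwaki height for $L$, and the right side is $a$ times a geometric Weil height for $L$. Apply this to $2^jx$, divide by $4^j$, and let $j\to\infty$.
\end{proof}

\section{Proof of the main theorem}

In this section we prove Theorem~\ref{thm:bad}, and then deduce Corollary~\ref{cor:genus} and Theorem~\ref{thm:main}.

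\subsubsection*{Settings}

Fix $v\in X$, with local ring $\cO$ and uniformizer $t$. Embed $\ov K$ in an algebraic closure of $K_v=\C((t))$, and let $\ov\cO\subset\ov K$ be the induced valuation ring. A finite extension of $K$ inside $\ov K$ always carries the place given by $\ov\cO$.

The points of $O_K(x)$ correspond to the $K$-embeddings $K(x)\to\ov K$. Each embedding induces a point $w\in C_x$ above $v$. Each such $w$ is induced by exactly $e_w$ embeddings, where $e_w$ is its ramification index.

For a subset $U\subset A(\ov K)$, put
\[
p_K(x,U)=\frac{\#\bigl(O_K(x)\cap U\bigr)}{\deg(x)},\qquad
\delta_K(U)=\sup_{(x_n)}\ \limsup_{n\to\infty}\,p_K(x_n,U).
\]
The supremum is over all generic small sequences.

\begin{lemma}\label{lem:density}
Let $K'/K$ be a finite extension and let $\kappa\ge1$ be an integer. Then
\[
\delta_K\bigl([\kappa]^{-1}U\bigr)\le\delta_K(U)\le\delta_{K'}(U).
\]
\end{lemma}

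\begin{proof}
Multiplication by $\kappa$ maps $O_K(x)$ onto $O_K(\kappa x)$ with fibers of equal size. So $p_K(x,[\kappa]^{-1}U)=p_K(\kappa x,U)$, which gives the first inequality. Next, $O_K(x)$ is a disjoint union of Galois orbits over $K'$. Hence some conjugate $x'$ of $x$ satisfies $p_{K'}(x',U)\ge p_K(x,U)$, which gives the second.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
If $\cG$ is a degenerate model of $A$ at $v$, then $\delta_K\bigl(\cG(\ov\cO)\bigr)=0$.
\end{proposition}

\begin{proof}
Write $U=\cG(\ov\cO)$ and fix $M\ge1$. We show that $\delta_K(U)\le(g+2)/M$. Base change of $\cG$ does not alter $U$, so by Lemma~\ref{lem:density} we may assume $A[M]\subset A(K)$. Take $\tau_i,\nu_i,u_i$ as in Lemma~\ref{lem:translates}. Let $E$ be an effective divisor on $A$ that bounds the poles of every $u_i$.

Embed $\cG$ in a projective space over $\cO$, take its closure over $X$, and normalize. This gives a normal projective model $\cX\to X$ of $A$ such that $\cG$ is open in $\cX\times_X\Spec\cO$. Choose an ample Cartier divisor $H$ on $\cX$ whose support does not contain $G$, and put
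\[
H_A=H|_A,\qquad \beta=\frac{H^{g+1}}{H_A^g}.
\]
Adding to $H$ a fiber of $\cX\to X$ over a point other than $v$ increases $h_H$ by $1$ and $\beta$ by $g+1\ge2$. After adding enough fibers, we therefore have
\begin{equation}\label{eq:height}
h_H\le c\,\hh+\beta
\end{equation}
for some $c>0$. Put $\lambda=M\beta/(g+2)$, and choose a multiple $m$ of $M$ so large that
\begin{equation}\label{eq:m}
\bigl(H_A+\lambda m^{-2}E\bigr)^g<\frac{g+2}{g+1}\,H_A^g .
\end{equation}

Let $f\colon\cY\to\cX$ be the normalization of $\cX$ in the cover $[m]\colon A\to A$. Thus $\cY$ is another projective model of $A$, and $f$ is finite of degree $m^{2g}$. For a positive integer $N$ such that $T=\lambda N$ is an integer, consider the complex vector space
\[
V=H^0(\cY,Nf^*H)\subset K(A).
\]
Translation by $\tau_i\in A[m]$ extends to an automorphism of $\cY$ over $\cX$, so $\tau_i^*V=V$.

Since $\cG$ is normal, the map $[m]\colon\cG\to\cG\to\cX$ lifts to a morphism $\iota\colon\cG\to\cY$ that is the identity on $A$. As $[m]$ is dominant on $G$, the divisor $\iota^*f^*H=[m]^*H$ does not contain $G$. Hence $\nu\ge0$ on $V$, and by translation $\nu_i\ge0$ on $V$ for all $i$.

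\medskip
\noindent\textbf{Claim 1.} If $N$ is large, there is a nonzero $s\in V$ with $\nu(s)\ge T$.

\smallskip
\noindent\textit{Proof of Claim 1.}
Let $\Lambda\subset K(A)$ be the $\cO$-module generated by $u_1^TV,\dots,u_M^TV$. Every $\nu_j$ is nonnegative on $\Lambda$. The module $\Lambda$ is free of finite rank and lies in $H^0(A,N[m]^*H_A+TE)$. The divisor here is ample and numerically equivalent to $Nm^2(H_A+\lambda m^{-2}E)$. By Riemann--Roch on $A$ \cite[Section 16]{Mum70},
\[
\dim_\C\Lambda/t^T\Lambda=T\operatorname{rank}\Lambda
\le\frac{\lambda m^{2g}N^{g+1}}{g!}\bigl(H_A+\lambda m^{-2}E\bigr)^g .
\]
On the other hand, $f^*H$ is ample on $\cY$. So as $N\to\infty$,
\[
M\dim_\C V\sim\frac{M\,m^{2g}N^{g+1}}{(g+1)!}\,H^{g+1}
=\frac{\lambda m^{2g}N^{g+1}}{g!}\cdot\frac{g+2}{g+1}\,H_A^g .
\]
By \eqref{eq:m}, for large $N$ the $\C$-linear map
\[
V^{\oplus M}\longrightarrow\Lambda/t^T\Lambda,\qquad
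(s_1,\dots,s_M)\longmapsto\sum_{i=1}^Mu_i^Ts_i
\]
has a nonzero element $(s_i)$ in its kernel. Choose $j$ with $s_j\ne0$. The valuation $\nu_j$ is at least $T$ on the whole sum, which lies in $t^T\Lambda$. It is also at least $T$ on each term with $i\ne j$. Hence $\nu_j(s_j)=\nu_j(u_j^Ts_j)\ge T$, and we take $s=\tau_j^*s_j$.\hfill$\blacksquare$

\medskip
Fix such $N$ and $s$. The Cartier divisor $D=\operatorname{div}(s)+Nf^*H$ on $\cY$ is effective, and $\iota^*D\ge T\operatorname{div}(t)$ on $\cG$.

\medskip
\noindent\textbf{Claim 2.} If $x\in A(\ov K)$ is not in the support of $D$, then $\lambda\,p_K(x,U)\le h_H(mx)$.

\smallskip
\noindent\textit{Proof of Claim 2.}
Let $\ov x\colon C_x\to\cY$ extend $x$. Then $f\circ\ov x$ extends $mx$, so $\ov x^*D$ is an effective divisor of degree $N\deg(x)\,h_H(mx)$.

Let $\Sigma$ be the set of $w\in C_x$ above $v$ such that $x\in\cG(\cO_{C_x,w})$. On $\Spec\cO_{C_x,w}$ with $w\in\Sigma$, the map $\ov x$ factors through $\iota$. So $\ov x^*D$ has multiplicity at least $Te_w$ at $w$. A conjugate of $x$ lies in $U$ exactly when it induces a point of $\Sigma$. Therefore
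\[
T\cdot\#\bigl(O_K(x)\cap U\bigr)=T\sum_{w\in\Sigma}e_w\le N\deg(x)\,h_H(mx).
\]
Dividing by $N\deg(x)$ proves the claim.\hfill$\blacksquare$

\medskip
Now let $(x_n)$ be generic and small. For large $n$, the point $x_n$ is outside the support of $D$. Claim~2 and \eqref{eq:height} give
\[
p_K(x_n,U)\le\frac{c\,m^2\,\hh(x_n)+\beta}{\lambda}\ \longrightarrow\ \frac{\beta}{\lambda}=\frac{g+2}{M}.
\]
Since $M$ was arbitrary, $\delta_K(U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
For $v\in X$ and $e\ge1$, let $b_{v,e}(x)$ be the number of bad points $w\in C_x$ above $v$ with $e_w=e$. Only the finitely many bad places $v$ of $A$ contribute to $b(x)$. For each of them, $\sum_{e>q}b_{v,e}(x)\le\deg(x)/q$ for every $q\ge1$. So it suffices to show that $b_{v,e}(x_n)/\deg(x_n)\to0$ for fixed $v$ and $e$.

Let $K'=K(t^{1/e})$. Its completion $F=\C((t^{1/e}))$ is the only extension of $K_v$ of degree $e$. Thus $F$ is also the completion of $K(x)$ at every $w$ above $v$ with $e_w=e$. If $A_F$ has good reduction, then $b_{v,e}(x)=0$ for all $x$.

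Otherwise, let $\cG$ be the identity component of the N\'eron model of $A_{K'}$ at the place above $v$. It is a degenerate model. Put $U=\cG(\ov\cO)$, and let $\kappa$ be the order of the component group, so that $\kappa A(F)\subset\cG(\C[[t^{1/e}]])$.

Each $w$ counted by $b_{v,e}(x)$ is induced by an embedding $K(x)\to F$, that is, by a conjugate $z$ of $x$ lying in $A(F)$. We have $\kappa z\in U$, and distinct points $w$ give distinct conjugates. By Lemma~\ref{lem:density} and Proposition~\ref{prop:key},
\[
\limsup_{n\to\infty}\frac{b_{v,e}(x_n)}{\deg(x_n)}
\le\delta_K\bigl([\kappa]^{-1}U\bigr)\le\delta_{K'}(U)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Proposition~\ref{prop:schwarz} gives $2g(C_{x_n})/\deg(x_n)\ge c-b(x_n)/\deg(x_n)$. The right side tends to $c>0$ by Theorem~\ref{thm:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $\ov k$ in $\C$, let $X$ be the smooth compactification of $B_\C$, and extend the embedding to $\ov K\hookrightarrow\ov{\C(X)}$. Write $y_n$ for $x_n$ viewed as a point of $A_{\C(X)}$.

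The Zariski closure of a set of $\ov K$-points commutes with field extension, so $(y_n)$ is generic. By Lemma~\ref{lem:heights}, it is small for the geometric height. The geometric components of $C_n$ are Galois conjugate, so they have the same genus and the same degree over the base. Over $\C$, one of them is birational to $C_{y_n}$. Hence
\[
\frac{g(C_{y_n})}{[\C(X)(y_n):\C(X)]}=\frac{g(C_n)}{\deg(x_n)} .
\]
The lower limit of these ratios is $0$, so $A_{\C(X)}$ is isotrivial by Corollary~\ref{cor:genus}. By Section~\ref{sec:moduli}, so is $\mathcal A\to B$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:bad} also gives the explicit inequality of \cite[Proposition 3.8]{JSX26}, now for the geometric height. Let $o(v)$ be the least $e$ such that $A$ has good reduction over $\C((t^{1/e}))$, with $o(v)=\infty$ if there is none. A good point $w$ above $v$ has $e_w\ge o(v)$. So $C_x$ has at most $b(x)+\deg(x)/o(v)$ points above $v$. For a generic small sequence, the Riemann--Hurwitz formula yields
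\[
\liminf_{n\to\infty}\frac{2g(C_{x_n})-2}{\deg(x_n)}\ge2g(X)-2+\sum_{v\in X}\Bigl(1-\frac1{o(v)}\Bigr).
\]
\end{remark}

\end{document}
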